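\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\newcommand{\G}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vi}{\vskip 0.1in \noindent}

\title{Uniformly recurrent subgroups and minimal binary subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every uniformly recurrent subgroup (URS) $Z$ of a countable group $\G$ is the set of stabilizers of a minimal subshift of $\{0,1\}^\G$ with continuous stabilizer map. The subshift can be chosen so that all invariant measures of $Z$ lift to it. In particular, every countable group has a free minimal binary subshift with an invariant probability measure, which answers a question of Glasner and Weiss. If $Z$ has infinite index, we also construct a single minimal Cantor system with stabilizer set $Z$ that is a model for all nonsingular actions with stabilizers in $Z$. For ergodic measure preserving actions with a finite generator we obtain minimal subshift models.
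\end{abstract}

\tableofcontents

\section{Introduction}
Throughout the paper $\G$ is a countable group and $\Sub(\G)$ is its compact space of subgroups, with the conjugation action. Following Glasner and Weiss \cite{GW}, a minimal closed invariant set $Z\subset\Sub(\G)$ is called a {\bf uniformly recurrent subgroup} (URS). A {\bf system} is a continuous action of $\G$ on a nonempty compact metrizable space. For an alphabet $A$, the group acts on $A^\G$ by $(\ga x)(\delta)=x(\delta\ga)$. If $A$ is finite, the subsystems of $A^\G$ are the {\bf subshifts}.

\begin{defin}
Let $Z\subset \Sub(\G)$ be nonempty, closed and invariant. A system $X$ is {\bf $Z$-proper} if the map $\Stab:X\to\Sub(\G)$ is continuous and its image is $Z$. A {\bf $Z$-action} is a Borel action of $\G$ on a standard Borel space with all stabilizers in $Z$. We say that $Z$ has {\bf infinite index} if all its members do.
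\end{defin}
\noindent
Glasner and Weiss asked whether every URS comes from the stabilizers of a minimal system. Elek \cite{E1} constructed minimal $Z$-proper systems for finitely generated groups. Matte Bon and Tsankov \cite{MT} settled the question for all locally compact groups. Neither construction is designed to produce a subshift. A point of Elek's system is a Schreier graph {\it together with} a coloring by a large alphabet, and the colors are not required to determine the graph. The systems in \cite{MT} are obtained from Stone--\v{C}ech compactifications.

Less is known about invariant measures. For sofic URS's of finitely generated groups, Elek \cite{E1} found $Z$-proper systems of finitely colored Schreier graphs with an invariant measure. Later he found $Z$-proper Cantor systems with an invariant measure whenever $Z$ itself carries one \cite{E2}. These systems need not be minimal. Our main result provides minimality, two symbols and all possible invariant measures at the same time. We say that an equivariant map $\pi$ {\bf preserves stabilizers} if $\Stab(\pi(y))=\Stab(y)$ for every $y$.

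\begin{theorem}\label{main}
Let $\G$ be a countable group and let $Z\subset\Sub(\G)$ be a URS. There is a minimal $Z$-proper subshift $X\subset\{0,1\}^\G$ with the following properties.
\begin{itemize}
\item[(a)] For every $Z$-action $Y$ and every Borel probability measure $\nu$ on $Y$, there are an invariant $\nu$-conull Borel set $Y_0\subset Y$ and an equivariant Borel map $Y_0\to X$ that preserves stabilizers.
\item[(b)] Every invariant probability measure on $Z$ is the image, under $\Stab$, of an invariant probability measure on $X$.
\end{itemize}
\end{theorem}
\noindent
A sofic URS carries an invariant measure, so Theorem \ref{main} contains both Theorem 1 and Theorem 2 of \cite{E1}. The case $Z=\{\{1\}\}$ deserves a separate statement.
\begin{corol}\label{free}
Every countable group has a free minimal subshift of $\{0,1\}^\G$ that carries an invariant probability measure.
\end{corol}
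\noindent
Free binary subshifts were constructed for all countable groups by Gao, Jackson and Seward \cite{GJS}. They can be chosen to carry an invariant measure by the work of Seward and Tucker-Drob \cite{ST} and of Bernshteyn \cite{B1}. Elek \cite{E2} constructed free minimal Cantor systems with an invariant measure. Glasner and Weiss state the problem solved by Corollary \ref{free} as open in the last section of \cite{GW2}, and we know of no solution since.

The proof of Theorem \ref{main} has two independent parts. The first is a way of writing stabilizers with two symbols. It does not use minimality, and it gives the following result.
\begin{theorem}\label{closed}
Let $Z\subset\Sub(\G)$ be a nonempty closed invariant set of infinite index. There is a $Z$-proper subshift $X\subset\{0,1\}^\G$ such that every $Z$-action admits an equivariant Borel map to $X$ that preserves stabilizers.
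\end{theorem}
\noindent
For free actions this is the theorem of Seward and Tucker-Drob \cite{ST}. We follow the scheme of Bernshteyn's proof of that theorem \cite{B2}, which is based on markers and the method of conditional probabilities. It depends on the fact that $n$ group elements move a point to $n$ different places, and this fails for nonfree actions. We replace it by an estimate derived from the universal traversal sequences of Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR}.

The second part is a minimal model theorem.
\begin{theorem}\label{model}
Let $Z$ be a URS of infinite index. There is a minimal $Z$-proper system $M$ on the Cantor set with the following property. For every $Z$-action $Y$ and every Borel probability measure $\nu$ on $Y$, some invariant $\nu$-conull Borel subset of $Y$ admits an injective equivariant Borel map to $M$.
\end{theorem}
\noindent
For free measure preserving actions, a common minimal model was constructed by Weiss \cite{W}, and free ones by Elek \cite{E2} and Zucker \cite{Zu}. Recently Hartman and Zimhoni \cite{HZ} found a minimal model for each free nonsingular action, and a common one for the free stationary actions of a given random walk. For a general URS, a universal $Z$-proper system without minimality appears in \cite{E2}. The system $M$ is minimal and depends only on $Z$. For actions with a finite generator the model can be made symbolic.
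\begin{theorem}\label{generator}
Let $Z$ be a URS of infinite index and let $k\geq 2$. There is a minimal $Z$-proper subshift $X_k$ on $2k^2$ symbols such that every ergodic probability measure preserving $Z$-action with a $k$-element generating partition is isomorphic to $X_k$ with a suitable invariant measure.
\end{theorem}
\noindent
In Section \ref{examples} we show that the null set in Theorem \ref{main}(a) and the index assumption in Theorem \ref{closed} cannot be removed.

\section{Colorings of $Z$-actions}
In this section $Z$ is a nonempty closed invariant subset of $\Sub(\G)$. Note that the stabilizer map of a system is continuous if and only if every group element has a clopen set of fixed points.

\subsection{Balls and separated sets}
Fix an enumeration $\G=\{g_1,g_2,\dots\}$. A {\bf window} is a finite symmetric subset of $\G$ containing $1$. Give $g_i^{\pm1}$ the weight $i$, and let $B_r$ be the set of products of total weight at most $r$. The windows $B_r$ exhaust $\G$, and $B_rB_s\subset B_{r+s}$. Hence, on any $\G$-set $Y$,
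$$\dist(y,y')=\min\{r\,\mid\, y'\in B_ry\}$$
is a metric, with value $\infty$ between different orbits.

For a window $K$, a set $T\subset Y$ is {\bf $K$-separated} if $Kt\cap T=\{t\}$ for all $t\in T$. We write {\bf $r$-separated} for $B_r$-separated. The set $T$ is {\bf $r$-dense} if $B_rT=Y$, and {\bf syndetic} if it is $r$-dense for some $r$.

\begin{lemma}\label{large}
If $Z$ has infinite index, then for every $m$ there is an $r$ such that $|B_ry|\geq m$ for every point $y$ of every $Z$-action.
\end{lemma}
\proof The number $|B_ry|$ depends only on $\Stab(y)\cap B_{2r}$. So the subgroups in $Z$ for which it is at least $m$ form an open subset of $Z$. These open sets increase with $r$ and cover the compact space $Z$. \qed

\begin{lemma}\label{markers}
Let $K$ be a window and let $U$ be a Borel subset of a $Z$-action $Y$. Then $U$ has a finite partition into $K$-separated Borel sets, and there is a $K$-separated Borel set $T\subset U$ with $U\subset KT$. If $Y$ is a zero-dimensional $Z$-proper system, then every point has a $K$-separated clopen neighborhood, and for clopen $U$ all the sets above can be chosen clopen.
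\end{lemma}
\proof A Borel graph of bounded degree has a proper Borel coloring with finitely many colors \cite[Proposition 4.6]{KST}. This gives the Borel partition. In the topological case, each $y$ has a clopen neighborhood $V$ such that every $\ga\in K$ either fixes $V$ pointwise or satisfies $\ga V\cap V=\emptyset$. Such a $V$ is $K$-separated, and compactness gives the clopen partition. Given the partition $U_1,\dots,U_q$, put $T_1=U_1$, $T_{i+1}=T_i\cup(U_{i+1}\setminus KT_i)$ and $T=T_q$. \qed
\vi
We call $T$ a {\bf maximal} $K$-separated subset of $U$. A coloring $c$ of a set $E\subset Y$ is {\bf $g$-proper} if $c(y)\neq c(gy)$ whenever $y$ and $gy$ are distinct points of $E$.
\begin{lemma}\label{three}
Every $g$-proper Borel coloring $E\to\{0,1,2\}$ of a Borel subset $E$ of a $Z$-action $Y$ extends to a $g$-proper Borel coloring $Y\to\{0,1,2\}$.
\end{lemma}
\proof Split $Y\setminus E$ into finitely many $\{1,g,g^{-1}\}$-separated Borel sets and color them in turn. Give $y$ the least color not yet used at $gy$ or $g^{-1}y$. \qed

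\subsection{Coding maps}
Let $A$ be a compact metrizable alphabet. A coloring $c:Y\to A$ of a $Z$-action has an equivariant {\bf coding map} $\pi_c:Y\to A^\G$, given by $\pi_c(y)(\ga)=c(\ga y)$. As in \cite{E1,E2}, we use the {\bf Bernoulli shift space} of $Z$,
$$\Omega^A(Z)=\{(H,x)\in Z\times A^\G\,\mid\, H\subset\Stab(x)\}\,.$$
This is a compact space, invariant under the diagonal action. We regard its point $(H,x)$ as the coloring $\ga H\mapsto x(\ga)$ of the countable $Z$-action $\G/H$. Acting by $\ga$ amounts to moving the root from $H$ to $\ga H$. A Borel coloring $c$ of $Y$ defines an equivariant Borel map
$$\hat c:Y\to\Omega^A(Z),\qquad \hat c(y)=(\Stab(y),\pi_c(y))\,.$$

\begin{defin}
A coloring $f:Y\to\{0,1\}$ {\bf detects} $g\in\G$ if there is a finite set $K\subset\G$ with the following property: whenever $gy\neq y$, some $w\in K$ satisfies $f(wy)\neq f(wgy)$.
\end{defin}

\begin{lemma}\label{detect}
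Let $Y$ be a $Z$-proper system, and let $f:Y\to\{0,1\}$ be any function that detects every element of $\G$. Then $\pi_f$ preserves stabilizers, and the closure $X$ of $\pi_f(Y)$ is a $Z$-proper subshift.
\end{lemma}
\proof Let $\hat X$ be the closure of $\hat f(Y)$ in $\Omega^{\{0,1\}}(Z)$. It projects onto $Z$ and onto $X$. Take $(H,x)=\lim_j \hat f(y_j)$ and $g\notin H$. For large $j$ we have $gy_j\neq y_j$. Hence, along a subsequence, one fixed $w$ satisfies $f(wy_j)\neq f(wgy_j)$. It follows that $x(w)\neq x(wg)=(gx)(w)$. Therefore $\Stab(x)=H$. So $\hat X$ is the graph of $\Stab$ on $X$, with the coordinates interchanged. A map with closed graph between compact metrizable spaces is continuous. \qed

\section{Traversal sequences and the proof of Theorem \ref{closed}}
In this section $Z$ is a nonempty closed invariant set of infinite index.

\subsection{Small windows with large orbits}
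The first lemma is a version of the theorem on universal traversal sequences \cite{AKLLR}. We include the random walk argument, since our graphs may be infinite.
\begin{lemma}\label{traversal}
Let $S$ be a window with $k$ elements, let $\Lambda=\langle S\rangle$, let $n\geq 2$ and put $L=4k^2n^4$. There are elements $w_0=1,w_1,\dots,w_L\in\Lambda$ such that, for every point $y$ of every $\Lambda$-set,
$$|\{w_0y,\dots,w_Ly\}|\geq\min(n,|\Lambda y|)\,.$$
\end{lemma}
\proof Choose $\sigma_1,\sigma_2,\ldots\in S$ uniformly and independently, and put $w_i=\sigma_i\cdots\sigma_1$. Let $E$ be a nonempty proper subset of a $\Lambda$-orbit $O$, with $|E|<n$. For $v\in O$, let $h(v)$ be the expectation of the least $i\geq 0$ with $w_iv\notin E$. The function $h$ is finite and vanishes outside $E$. On $E$ it satisfies $h(v)-\frac1k\sum_{\sigma\in S}h(\sigma v)=1$. Each $\sigma$ permutes $O$, so
$$\sum_{v\in O}\sum_{\sigma\in S}(h(v)-h(\sigma v))^2=2k\sum_{v\in E}h(v)\leq 2kn\max h\,.$$
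A point where $h$ is maximal is joined to $O\setminus E$ by a simple path of at most $n$ steps. The Cauchy--Schwarz inequality along this path gives $(\max h)^2\leq n\cdot 2kn\max h$. Thus $\max h\leq 2kn^2$. By Markov's inequality, from any starting point the walk leaves $E$ within $4kn^2$ steps with probability at least $1/2$. So it stays in $E$ for $L$ steps with probability at most $2^{-kn^2}$.

Number the points of $E$, beginning with the starting point. The {\it table} of $E$ records, for each $v\in E$ and $\sigma\in S$, either the number of $\sigma v$ or the fact that $\sigma v\notin E$. Whether a given sequence $(\sigma_i)$ keeps the walk in $E$ depends only on the table. There are at most $\sum_{j=1}^{n-1}n^{kj}\leq n^{kn}$ tables, and $n^{kn}2^{-kn^2}<1$. Hence there is one sequence $\sigma_1,\dots,\sigma_L$ that leaves every such set $E$ from every starting point. If the asserted inequality failed for this sequence at some $y$, then the walk would stay in the set $E=\{w_0y,\dots,w_Ly\}$, which is of the kind considered. \qed
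\vi
The group $\G$ need not be finitely generated, so some orbits of $\Lambda$ may have fewer than $n$ points. On such an orbit the small size itself gives the upper bound we need. The next proposition treats both kinds of orbits together. It is essential that the exponent does not depend on $F$ or $m$.

\begin{propo}\label{growth}
Let $Y$ be a $Z$-action, $F$ a window and $m\geq 1$. There are a window $W\supset F$ and a function $s:Y\to\N$, constant on the orbits of $\langle W\rangle$, such that for all $y\in Y$ and $j\geq1$
$$m\leq s(y)\leq |Wy|\qquad\mbox{and}\qquad |W^jy|\leq s(y)^{5j}\,.$$
\end{propo}
\proof By Lemma \ref{large} there is a window $S\supset F$ with $|Sy|\geq m$ for all $y$. Let $k=|S|$, $\Lambda=\langle S\rangle$ and $n=\max(m,9k^2)$. Let $W$ consist of $S$, the elements $w_i$ of Lemma \ref{traversal} and their inverses. Then $\langle W\rangle=\Lambda$ and $|W|\leq k+8k^2n^4\leq n^5$. Put $s(y)=\min(n,|\Lambda y|)$. Then $m\leq s(y)\leq|Wy|$. If $s(y)=n$, then $|W^jy|\leq|W|^j\leq s(y)^{5j}$. Otherwise $|W^jy|\leq|\Lambda y|=s(y)$. \qed

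\subsection{Detecting one element}
We now extend a partial coloring so that it detects a given element. A prescribed sparse set is left uncolored for later use.
\begin{propo}\label{step}
Let $Y$ be a zero-dimensional $Z$-proper system, let $U\subset Y$ be clopen and syndetic, and let $g\in\G$. There is a window $K$ with the following property. If $U'\subset U$ is clopen and $K$-separated, then every continuous $f:Y\setminus U\to\{0,1\}$ has a continuous extension $f':Y\setminus U'\to\{0,1\}$ such that every extension of $f'$ to $Y$ detects $g$.
\end{propo}
\proof Choose a window $F$ with $g\in F$ and $FU=Y$. Choose $m$ so large that
\begin{equation}\label{choice}
4\,s^{440}\,2^{-s/(2|F|)}<1\qquad\mbox{for all } s\geq m\,.
\end{equation}
Take $W$ and $s(\cdot)$ from Proposition \ref{growth}, and put $D=W^2$ and $K=D^{20}$. Let $U'$ and $f$ be given.
\vi
{\bf Step 1. The cells.} Let $T$ be a clopen maximal $D^4$-separated subset of $Y$. Its points are the {\it markers}. For any $y\in Y$, the set $Dy$ meets at most one of the sets $Dt$, $t\in T$. In particular, the sets $Dt$ are pairwise disjoint. The {\it cell} of a marker $t$ is $Q_t=Dt\cap(U\setminus U')$.

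For each $p\in Wt$ the set $Fp\subset Dt$ meets $U$, and a given point lies in $Fp$ for at most $|F|$ points $p$. Also, $Dt$ contains at most one point of $U'$. Hence
\begin{equation}\label{cell}
|Q_t|\geq \frac{s(t)}{|F|}-1\,.
\end{equation}
We give the color $0$ to those points of $U\setminus U'$ that lie in no cell. It remains to color the cells.
\vi
{\bf Step 2. The tests.} A {\it test} is a pair $(t,z)$ with $t\in T$, $z\in D^9t$ and $z\neq t$. A coloring of $Y\setminus U'$ {\it fails} this test if it has an extension $h:Y\to\{0,1\}$ with
\begin{equation}\label{fail}
h(wt)=h(wz)\qquad\mbox{for all } w\in D\,.
\end{equation}
Say that the test {\it involves} the marker $t'$ if $Dt'$ meets $Dt\cup Dz$. Its outcome depends only on the cells of the markers it involves. These are $t$ and at most one further marker, which lies in $D^{11}t$. If $t'$ is involved in $(t,z)$, then both $t$ and $z$ lie in $D^{11}t'=W^{22}t'$. So $t'$ is involved in at most $s(t')^{220}$ tests. Note that $s(t')=s(t)$.

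Color the points of the cells uniformly and independently. We claim that the test $(t,z)$ fails with probability at most
\begin{equation}\label{prob}
4\cdot 2^{-s(t)/(2|F|)}\,.
\end{equation}
The set $Dt\cup Dz\subset D^{10}t$ contains at most one point of $U'$. Fix one of the two values of $h$ at this point, if it exists, and fix all the other colors outside $Q_t$. Consider the graph on $Dt\cup Dz$ with edges $\{wt,wz\}$, $w\in D$. Since $z\neq t$, every component has at least two vertices. Condition (\ref{fail}) says that all components are monochromatic.

Suppose that a component contains exactly $j$ points of $Q_t$. If it has another vertex, then it is monochromatic with probability at most $2^{-j}$. If not, then $j\geq2$ and the probability is $2^{1-j}\leq 2^{-j/2}$. By independence, (\ref{fail}) holds with probability at most $2^{-|Q_t|/2}$. Adding over the two values at the point of $U'$ and using (\ref{cell}), we get (\ref{prob}).
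\vi
{\bf Step 3. Coloring the cells.} We use conditional probabilities, as in \cite{B2}. Partition $T$ into clopen $D^{11}$-separated sets $T_1,\dots,T_q$. A test involves at most one marker of each $T_i$. In round $i$ we color the cells of the markers in $T_i$. For a test $\theta$, let $p_i(\theta)$ be its probability of failure when the colors of the first $i$ rounds are kept and the remaining cells are random.

For $t'\in T_i$, choose a coloring of $Q_{t'}$ that minimizes
$$\sum_\theta \frac{p_i(\theta)}{p_{i-1}(\theta)}\,,$$
where $\theta$ runs over the tests that involve $t'$ and have $p_{i-1}(\theta)>0$. The other choices of round $i$ do not affect this sum. Each term has average $1$ over the colorings of $Q_{t'}$, so the minimum is at most $s(t')^{220}$. Hence
$$p_i(\theta)\leq s(t')^{220}\,p_{i-1}(\theta)$$
for each test $\theta$ involving $t'$. This also holds if $p_{i-1}(\theta)=0$, since then $p_i(\theta)=0$.

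The failure probability of $\theta=(t,z)$ changes in at most two rounds. By (\ref{choice}) and (\ref{prob}), $p_q(\theta)\leq s(t)^{440}p_0(\theta)<1$. No randomness is left after round $q$, so $p_q(\theta)=0$. We have obtained an extension $f'$ of $f$ to $Y\setminus U'$ that fails no test.

To make $f'$ continuous, order $D$ and describe a coloring of $Q_{t'}$ by the list of the colors of the points $wt'\in Q_{t'}$, $w\in D$. Among the minimizers, always take the lexicographically first one. There is a finite set $J\subset \G$ such that the choice at $t'$ is determined by the following data, for $w,w'\in J$:
\begin{itemize}
\item whether $wt'=w't'$;
\item which of the sets $U,U',T_1,\dots,T_q$ contain $wt'$;
\item whether $wt'$ was colored before round $i$, and if so, its color.
\end{itemize}
Since $Y$ is $Z$-proper, induction on $i$ shows that these data are locally constant in $t'$. So the coloring of round $i$ is continuous on each of the finitely many clopen sets $wT_i\cap(U\setminus U')$, $w\in D$. Hence $f'$ is continuous.
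\vi
{\bf Step 4. Detection.} Let $h$ be any extension of $f'$ to $Y$, and suppose that $gy\neq y$. Pick $\delta\in D^4$ with $t=\delta y\in T$. Then $z=\delta gy=\delta g\delta^{-1}t$ lies in $D^9t$ and differs from $t$. The test $(t,z)$ does not fail, so $h(w\delta y)\neq h(w\delta gy)$ for some $w\in D$. As $w\delta\in D^5$, the coloring $h$ detects $g$. \qed

\subsection{Detecting all elements}\label{iteration}
Let $Y$ be a zero-dimensional $Z$-proper system. Put $U_0=Y$, and let $f_0$ be the empty function. Suppose that $U_{n-1}$ is clopen and syndetic, and that $f_{n-1}:Y\setminus U_{n-1}\to\{0,1\}$ is continuous. Let $K_n$ be the window given by Proposition \ref{step} for $U_{n-1}$ and $g_n$. Choose {\it any} clopen, syndetic, $K_n$-separated set $U_n\subset U_{n-1}$. For instance, a clopen maximal $K_n$-separated subset will do. Let $f_n$ be the extension of $f_{n-1}$ to $Y\setminus U_n$ given by the proposition. Then every function $f:Y\to\{0,1\}$ that extends all the $f_n$ detects every element of $\G$.
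\vi
Now we prove Theorem \ref{closed}. We start from a universal $Z$-proper system of the kind used in \cite{E2}. Let $A=\{0,1,2\}^\N$. Let $Y\subset\Omega^A(Z)$ be the set of pairs $(H,x)$ such that, for each $n$, the $n$-th coordinate of the coloring of $\G/H$ is $g_n$-proper. This set is closed, invariant and zero-dimensional. If $(H,x)\in Y$ and $g_n\notin H$, then $x(g_n)\neq x(1)$. So the stabilizer of $(H,x)$ is $H$.

By Lemma \ref{three}, every $Z$-action has a Borel $A$-coloring $c$ such that $\hat c$ takes values in $Y$. The map $\hat c$ preserves stabilizers. Applying this to the actions $\G/H$, $H\in Z$, we see that $Y$ projects onto $Z$. Hence $Y$ is $Z$-proper.

Carry out the construction above on $Y$, and let $f$ be $0$ on $\bigcap_nU_n$. Then $f$ is Borel. By Lemma \ref{detect}, the closure $X$ of $\pi_f(Y)$ and the maps $\pi_f\circ\hat c$ are as required. \qed

\section{Repairable rules and the proof of Theorem \ref{model}}
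In this section $Z$ is a URS of infinite index, and all colorings are Borel. As in \cite{W,E2,Zu}, minimality will come from inserting patterns on sets of small measure. In our setting a pattern can be inserted only where the orbit has the right shape. We will use a local extension property that plays the role of strong irreducibility in \cite{Zu} and also lets us move patterns between nonisomorphic orbits.

\subsection{Local rules}
Let $A$ be a finite alphabet, and let $c:Y\to A$ be a coloring of a $Z$-action. The {\bf $r$-type} of a point $y$ is the pair
$$\big(\Stab(y)\cap B_{2r}\,,\ (c(\ga y))_{\ga\in B_r}\big)\,.$$
A {\bf rule} $R$ of radius $\rho$ over $A$ is a set of $\rho$-types. The coloring {\bf obeys} $R$ at $y$ if the $\rho$-type of $y$ belongs to $R$. An {\bf $R$-coloring} is one that obeys $R$ at every point.
\begin{defin}
The rule $R$ is {\bf repairable} with range $\ell$ if the following holds for every $Z$-action $Y$ and every Borel set $E\subset Y$. If a coloring $c$ of $Y$ obeys $R$ on $B_\ell E$, then some $R$-coloring of $Y$ agrees with $c$ on $E$.
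\end{defin}

\begin{lemma}\label{plus}
Let $R$ be a repairable rule over $A$, let $g\in\G$, and let $C$ be a nonempty finite set. Let $R^+$ be the rule over $A\times\{0,1,2\}\times C$ that makes two demands at a point $y$: the first coordinate obeys $R$ at $y$, and the second coordinate differs at $y$ and $gy$ unless $gy=y$. Then $R^+$ is repairable.
\end{lemma}
\proof Keep the range of $R$. Repair the first coordinate, extend the second one from $E$ by Lemma \ref{three}, and leave the third one unchanged. \qed

\subsection{Inserting a pattern}
\begin{propo}\label{insert}
Let $R$ be a repairable rule and let $\e>0$. Let $\tau$ be an $r$-type that occurs in an $R$-coloring of some $Z$-action. For $L\geq 0$, let $R'$ be the rule that demands at $y$ that $R$ is obeyed at $y$ and that $B_Ly$ contains a point of type $\tau$. If $L$ is large enough, then the following hold.
\begin{itemize}
\item[(i)] $R'$ is repairable.
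\item[(ii)] For every $Z$-action $Y$, every Borel probability measure $\nu$ on $Y$ and every $R$-coloring $c$ of $Y$, there is an $R'$-coloring $c'$ with $\nu(\{c\neq c'\})\leq\e$.
\end{itemize}
\end{propo}
\proof Let $\rho$ be the radius and $\ell$ the range of $R$. Note that $R'$ is indeed a rule, of radius $\max(\rho,L+r)$. Let $y^*$ be a point of type $\tau$ in an $R$-coloring $c^*$, and put $a=r+\ell+\rho$. For a $Z$-action $Y$, consider the Borel set
$$P=\{y\in Y\,\mid\,\Stab(y)\cap B_{2a}=\Stab(y^*)\cap B_{2a}\}\,.$$
The condition on the stabilizer defines a nonempty open subset of $Z$. As $Z$ is minimal and compact, there is a number $b$, independent of $Y$, such that $P$ is $b$-dense.

\begin{lemma}\label{plant}
Let $E\subset Y$ be Borel, and let $c$ obey $R$ on $B_\ell E$. Let $T\subset P\setminus B_{2a}E$ be a $2a$-separated Borel set. Then there is an $R$-coloring that agrees with $c$ on $E$ and gives every point of $T$ the type $\tau$.
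\end{lemma}
\proof The balls $B_at$, $t\in T$, are pairwise disjoint. They also miss $B_{\ell+\rho}E$, because $\ell+\rho\leq a$. Recolor them by giving $\ga t$ the color $c^*(\ga y^*)$, for $\ga\in B_a$. This is well defined since $t\in P$. The new coloring still obeys $R$ on $B_\ell E$, and each $t\in T$ has type $\tau$.

If $\ga\in B_{r+\ell}$, then $B_\rho\ga\subset B_a$ and $\ga^{-1}B_{2\rho}\ga\subset B_{2a}$. So $\ga t$ has the same $\rho$-type as $\ga y^*$. Thus the new coloring obeys $R$ on $B_\ell(E\cup B_rT)$. Repair it, keeping the colors on $E\cup B_rT$. \qed
\vi
We prove (i) for any $L\geq b+2a+r$, with range $\ell'=\ell+r+L+b+2a$. Suppose that $c$ obeys $R'$ on $B_{\ell'}E$. Put $E_1=B_{b+2a}E$, let $O$ be the set of points of type $\tau$ in $B_LE_1$, and let $E'=E\cup B_rO$. Then $c$ obeys $R$ on $B_\ell E'\subset B_{\ell'}E$. Let $T$ be a maximal $2a$-separated Borel subset of $P\setminus B_{2a}E'$. Lemma \ref{plant} gives an $R$-coloring that agrees with $c$ on $E'$ and in which all points of $O\cup T$ have type $\tau$.

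It remains to check that $O\cup T$ is $L$-dense. If $y\in E_1$, then $\dist(y,O)\leq L$, since $c$ obeys $R'$ at $y$. If $y\notin E_1$, pick $p\in P$ with $\dist(y,p)\leq b$. Then $p\notin B_{2a}E$. So either $p\in B_{2a}B_rO$, or $p\in P\setminus B_{2a}E'\subset B_{2a}T$. In both cases $\dist(y,O\cup T)\leq b+2a+r\leq L$. This proves (i).

For (ii) we prepare many disjoint systems of sites and use one of small measure. A similar pigeonhole argument appears in \cite{HZ}. Fix an integer $N\geq 1/\e$, and put $e=b+4a$. By Lemma \ref{large}, there is a $u$ such that $|B_uy|\geq N|B_e|$ for every point $y$ of every $Z$-action. We claim that (ii) holds if $L\geq 3(u+e)$.

Let $T_0$ be a maximal $4a$-separated Borel subset of $P$. It is $e$-dense. So $B_uy$ is covered by the $e$-balls around the points of $T_0\cap B_{u+e}y$, and therefore every ball $B_{u+e}y$ contains at least $N$ points of $T_0$. Let $Q$ be a maximal $2(u+e)$-separated Borel subset of $Y$. Using a fixed ordering of $B_{u+e}$, list the distinct points of $T_0\cap B_{u+e}q$ for each $q\in Q$. For $1\leq i\leq N$, let $T_i$ consist of the $i$-th points of these lists.

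The sets $T_1,\dots,T_N$ are disjoint Borel subsets of $T_0$, and each of them is $3(u+e)$-dense. Since $T_0$ is $4a$-separated, the sets $B_{2a}T_i$ are pairwise disjoint as well. Choose $i$ with $\nu(B_{2a}T_i)\leq 1/N$. Lemma \ref{plant}, applied to $T=T_i$ and $E=Y\setminus B_{2a}T_i$, gives the coloring $c'$. \qed

\subsection{The minimal model}
Let $C_n=\{0,1,2\}\times\{0,1\}^n$, $A_n=C_1\times\dots\times C_n$ and $A=\prod_{n\geq 1}C_n$. Given an $r$-type $\tau$ over $A_m$, consider the set of those $(H,x)\in\Omega^A(Z)$ whose root has type $\tau$ after the colors are projected to $A_m$. These clopen sets form a countable base of $\Omega^A(Z)$. List them as $\Sigma_1,\Sigma_2,\dots$, in such a way that $\Sigma_n$ is given by a type $\tau_n$ over some $A_m$ with $m\leq n$.

We define repairable rules $R_n$ over $A_n$. The rule $R_0$ is over a one-letter alphabet and allows every type. Given $R_{n-1}$, form $R_{n-1}^+$ as in Lemma \ref{plus}, with $g=g_n$ and $C=\{0,1\}^n$.
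\begin{itemize}
\item Suppose that some type over $A_n$ that projects to $\tau_n$ occurs in an $R_{n-1}^+$-coloring of a $Z$-action. Choose such a type, and let $R_n$ be the rule obtained from $R_{n-1}^+$ by Proposition \ref{insert} with $\e=2^{-n}$.
\item Otherwise, let $R_n=R_{n-1}^+$.
\end{itemize}
Let $M$ be the set of $(H,x)\in\Omega^A(Z)$ such that, for every $n$, the projection to $A_n$ is an $R_n$-coloring of $\G/H$. This is a closed invariant set. We first construct the embeddings. Applied to $Y=\G/H$, the construction also shows that $M$ is nonempty.

Let $Y$ and $\nu$ be given. Replacing $\nu$ by $\sum_n2^{-n}(g_n)_*\nu$, we may assume that translates of null sets are null. Fix a Borel injection $\iota:Y\to\{0,1\}^\N$, and let $\iota_n$ consist of its first $n$ coordinates. We build $R_n$-colorings $c_n$ of $Y$, starting from the constant coloring $c_0$. Let $\kappa_n:Y\to\{0,1,2\}$ be $g_n$-proper. Then $(c_{n-1},\kappa_n,\iota_n)$ is an $R_{n-1}^+$-coloring. By the choice of $R_n$, there is an $R_n$-coloring $c_n$ such that
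\begin{equation}\label{stable}
c_n(y)=(c_{n-1}(y),\kappa_n(y),\iota_n(y))
\end{equation}
outside a set of measure at most $2^{-n}$.

Let $Y_0$ be the union of those orbits in which every point satisfies (\ref{stable}) for all but finitely many $n$. It is an invariant Borel set, and it is conull by the Borel--Cantelli lemma. For $y\in Y_0$, there is a unique $c(y)\in A$ that extends $c_n(y)$ for all large $n$. For $n\geq m$, the projection of $c_n$ to $A_m$ obeys $R_m$. Obeying $R_m$ at a point depends on finitely many colors only, so the projection of $c$ to $A_m$ obeys $R_m$ as well. Hence $\hat c$ maps $Y_0$ to $M$. If $c(y)=c(y')$, then (\ref{stable}) gives $\iota_n(y)=\iota_n(y')$ for all large $n$, so $y=y'$. Thus $\hat c$ is injective.

If $(H,x)\in M$ and $g_n\notin H$, then $x(g_n)\neq x(1)$. So the stabilizer of $(H,x)$ is $H$, and the stabilizer map of $M$ is continuous. Its image is a nonempty closed invariant subset of $Z$, hence equal to $Z$. That is, $M$ is $Z$-proper.

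If $\Sigma_n$ meets $M$, then the first case occurred in the definition of $R_n$. Then every orbit in $M$ meets $\Sigma_n$. So $M$ is minimal. Being infinite and minimal, it has no isolated points, and therefore it is a Cantor set. This proves Theorem \ref{model}. \qed

\section{Minimal subshifts and invariant measures}
\subsection{The proof of Theorem \ref{main}}
In a minimal system every nonempty open set is syndetic. So the uncolored sets of Subsection \ref{iteration} can be shrunk to a single point, and this preserves minimality.
\begin{propo}\label{onepoint}
Let $Z$ be a URS of infinite index, let $Y$ be a minimal $Z$-proper system on the Cantor set, and let $y_0\in Y$. There is a function $f:Y\to\{0,1\}$, continuous at every point other than $y_0$, such that $\pi_f$ preserves stabilizers and the closure $X$ of $\pi_f(Y)$ is a minimal $Z$-proper subshift.
\end{propo}
\proof In Subsection \ref{iteration}, let $U_n\subset U_{n-1}$ be a $K_n$-separated clopen neighborhood of $y_0$ of diameter less than $1/n$. Such neighborhoods exist by Lemma \ref{markers}. The functions $f_n$ combine to a continuous function $f$ on $Y\setminus\{y_0\}$. The invariant set $Y'=Y\setminus\G y_0$ is dense. Choose $y_j\in Y'$ converging to $y_0$ such that $f(y_j)$ is constant, and let $f(y_0)$ be this constant. By Lemma \ref{detect}, only the minimality of $X$ remains to be proved.

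We have $f(\ga y_j)\to f(\ga y_0)$ for every $\ga$. If $\ga y_0\neq y_0$, this follows from continuity. If $\ga y_0=y_0$, it holds because $\ga y_j=y_j$ for large $j$. So $\pi_f(y_j)\to\pi_f(y_0)$, and consequently $\pi_f(Y')$ is dense in $X$.

Let $C$ be a cylinder set that meets $X$, and pick $y\in Y'$ with $\pi_f(y)\in C$. The map $\pi_f$ is continuous at $y$, so $\pi_f^{-1}(C)$ contains a nonempty open set $V$. There is a window $F$ with $FV=Y$. Then $\pi_f(Y)\subset FC$. As $FC$ is closed, $X\subset FC$. Hence every orbit in $X$ meets $C$. \qed
\vi
Now we prove Theorem \ref{main}. Suppose first that $Z$ has infinite index. Apply Proposition \ref{onepoint} to the system $M$ of Theorem \ref{model}. We get a minimal $Z$-proper subshift $X\subset\{0,1\}^\G$ and an equivariant Borel map $\pi_f:M\to X$ that preserves stabilizers. Injective equivariant maps preserve stabilizers too. So (a) follows by composing $\pi_f$ with the embeddings of Theorem \ref{model}.

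Suppose next that some $H\in Z$ has finite index. Then $Z$ is the finite conjugacy class of $H$. The indicator function $1_H\in\{0,1\}^\G$ has stabilizer $H$, and we let $X$ be its finite orbit. All orbits of a $Z$-action are finite. Using a Borel linear order, choose in each of them the least point $t$ with stabilizer $H$. The map $\ga t\mapsto\ga 1_H$ proves (a).

Finally, (b) follows from (a) by the construction of Ab\'ert, Glasner and Vir\'ag \cite{AGV}. Let $\lambda$ be an invariant probability measure on $Z$. Choose $H$ according to $\lambda$, and label the points of $\G/H$ by independent uniform elements of $[0,1]$. This defines an invariant probability measure $\nu$ on $\Omega^{[0,1]}(Z)$. It is concentrated on the invariant Borel set of injective labelings, where the stabilizer of $(H,x)$ is $H$. The image of $\nu$ under a map given by (a) is an invariant probability measure on $X$, and its image under $\Stab$ is $\lambda$. \qed

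\subsection{Finite generators and the proof of Theorem \ref{generator}}
We use an extension in the spirit of Furstenberg and Weiss \cite{FW} (see also \cite{W}). Let $X$ be the subshift of Theorem \ref{main}, and let $A=\{1,\dots,k\}^2$. For a clopen set $O\subset X$ and a continuous map $\phi:O\to A$, let $X(O,\phi)$ be the set of pairs $(x,z)\in X\times A^\G$ such that
\begin{itemize}
\item $\Stab(x)\subset\Stab(z)$;
\item $z(\ga)=\phi(\ga x)$ whenever $\ga x\in O$.
\end{itemize}
Since $X$ is $Z$-proper, this is a closed invariant subset of $(\{0,1\}\times A)^\G$. It projects onto $X$, as we may give $z(\ga)$ a fixed value whenever $\ga x\notin O$. The stabilizer of $(x,z)$ is $\Stab(x)$.

List the cylinder sets of $(\{0,1\}\times A)^\G$ as $\Sigma_1,\Sigma_2,\dots$, where $\Sigma_n$ depends on the coordinates in a window $F_n$. We construct clopen sets $\emptyset=O_0\subset O_1\subset\dots$ and continuous maps $\phi_n:O_n\to A$, each extending the previous one. If $\Sigma_n$ misses $X(O_{n-1},\phi_{n-1})$, we change nothing. Otherwise, pick $(x,z)$ in the intersection. Choose a clopen neighborhood $V$ of $x$ in $X$ so small that, for all $\ga,\ga'\in F_n$, the following hold.
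\begin{itemize}
\item Every point of $V$ agrees with $x$ on $F_n$.
\item If $\ga x\neq\ga'x$, then $\ga V\cap\ga'V=\emptyset$.
\item Either $\ga V$ misses $O_{n-1}$, or $\ga V\subset O_{n-1}$ and $\phi_{n-1}$ is constant on $\ga V$.
\item $V$ has $2^{n+1}|F_n|$ pairwise disjoint translates.
\end{itemize}
The last condition can be met because the orbit of $x$ is infinite. Put $O_n=O_{n-1}\cup F_nV$, and let $\phi_n$ equal $z(\ga)$ on $\ga V$, for $\ga\in F_n$. These values agree on overlaps, since $\ga x=\ga'x$ implies $z(\ga)=z(\ga')$. They agree with $\phi_{n-1}$, since $(x,z)\in X(O_{n-1},\phi_{n-1})$. Every point of $X(O_n,\phi_n)$ lying over $V$ belongs to $\Sigma_n$.

Let $X_k=\bigcap_nX(O_n,\phi_n)$. By compactness it projects onto $X$, so it is a $Z$-proper subshift on $2k^2$ symbols. A cylinder set that meets $X_k$ contains all points of $X_k$ over some nonempty open subset of $X$. As $X$ is minimal, so is $X_k$. Put $O=\bigcup_nO_n$ and $\phi=\bigcup_n\phi_n$. For every invariant probability measure $m$ on $X$ we have $m(O)\leq\sum_{n\geq1}2^{-n-1}=1/2$.

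Now let $(Y,\mu)$ be an ergodic probability measure preserving $Z$-action. Let $\xi:Y\to\{1,\dots,k\}$ be a generating partition, so that $\pi_\xi$ is injective on a conull set. From now on we discard invariant null sets as needed. Let $\pi:Y\to X$ be given by Theorem \ref{main}(a), and let $m=\pi_*\mu$. This measure is invariant and ergodic.

There is a Borel map $\beta:O\to\G$ such that $x\mapsto\beta(x)x$ is, modulo a null set, an injection of $O$ into $X\setminus O$. Indeed, for $n=1,2,\dots$, match each unmatched $x\in O$ with $g_nx$, provided that $g_nx$ is an unmatched point of $X\setminus O$. By ergodicity, the unmatched parts of $O$ and of $X\setminus O$ cannot both have positive measure. Since $m(O)\leq 1/2$, the first of them is null.

It follows that $\theta(y)=\beta(\pi(y))y$ is an injection of $\pi^{-1}(O)$ into its complement. Define $\eta:Y\to A$ by
$$\eta(y)=\begin{cases}
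\phi(\pi(y)) & \mbox{if } \pi(y)\in O,\\
(\xi(y),\xi(y')) & \mbox{if } y=\theta(y'),\\
(\xi(y),1) & \mbox{otherwise.}
\end{cases}$$
Since $\pi$ preserves stabilizers, $\Psi=(\pi,\pi_\eta)$ is an equivariant Borel map into $X_k$. We can read $\xi(y)$ from $\Psi(y)=(x,z)$. If $x\notin O$, it is the first coordinate of $z(1)$. If $x\in O$, it is the second coordinate of $z(\beta(x))$. By equivariance, $\Psi(y)$ determines $\pi_\xi(y)$. So $\Psi$ is an isomorphism of $(Y,\mu)$ onto $(X_k,\Psi_*\mu)$. \qed

\section{Two examples}\label{examples}
\subsection{The null set is needed}
Theorem \ref{closed} gives maps defined at every point, while Theorem \ref{main} gives a minimal target. One cannot have both, even for $Z=\{\{1\}\}$.
\begin{propo}
Let $\G$ be infinite, and let $X\subset\{0,1\}^\G$ be a minimal subshift with more than one point. There is no equivariant Borel map from the free part of $\{0,1\}^\G$ to $X$.
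\end{propo}
\proof We use the separated covering property of Glasner, Tsankov, Weiss and Zucker \cite[Theorem 1.1 and Section 2]{GTWZ}. It states that, for every nonempty open set $U$ in a minimal system $X$ of an infinite group and every finite $D\subset\G$, there is a finite $S\subset\G$ such that the sets $D\sigma$, $\sigma\in S$, are pairwise disjoint and $S^{-1}U=X$.

Suppose that $\pi$ is such a map. The free part is comeager in $\{0,1\}^\G$. So, for some $i\in\{0,1\}$, the Borel set $E=\{y\mid\pi(y)(1)=i\}$ is comeager in a cylinder set $C$. Let $D$ be the finite set of coordinates that define $C$. The set $U=\{x\in X\mid x(1)\neq i\}$ is open and nonempty. Take $S$ as above. The open set $\bigcap_{\sigma\in S}\sigma^{-1}C$ is nonempty, because the sets $D\sigma$ are disjoint. By Baire's theorem there is a $y$ with $\sigma y\in E$ for all $\sigma\in S$. Then $\pi(y)\notin S^{-1}U$, a contradiction. \qed

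\subsection{Subgroups of finite index}
Matte Bon and Tsankov \cite{MT} realize every closed invariant set $Z$ by a $Z$-proper system. With two symbols this is not always possible.
\begin{propo}
Let $\G=\bigoplus_{i\geq1}\Z/2\Z$ and $Z=\Sub(\G)$. No subshift of $\{0,1\}^\G$ is $Z$-proper.
\end{propo}
\proof Let $e_1,e_2,\dots$ be the standard basis, and suppose that $X\subset\{0,1\}^\G$ is $Z$-proper. The set of points of $X$ moved by $e_1$ is compact. So there is an $n\geq2$ such that each of these points $x$ satisfies $x(w)\neq x(w+e_1)$ for some $w\in\langle e_1,\dots,e_{n-1}\rangle$.

Take $x\in X$ with stabilizer $H=\langle e_i\mid i\neq1,n\rangle$. Every $w$ as above is congruent to $0$ or $e_1$ modulo $H$, so $x(0)\neq x(e_1)$. The same applies to each translate of $x$. Thus the shift by $e_1$ interchanges the two colors of $x$. If $x(e_n)=x(0)$, then $e_n$ fixes $x$. Otherwise $e_1+e_n$ fixes $x$. Neither element lies in $H$, a contradiction. \qed

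\end{document}
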